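\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\cpx}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}

\title{Integer Complexity and Local Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The complexity $\cpx n$ of a positive integer $n$ counts the ones in a shortest
expression for $n$ built from $1$, $+$ and $\times$. Along consecutive integers
it obeys $\cpx{n+j}\le\cpx{n+i}+\cpx{j-i}$ for $i<j$. We prove that there is no
other constraint: every finite sequence of integers satisfying these
inequalities occurs, up to an additive constant, as the complexities of
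consecutive integers. Moreover it occurs around $x^{1-o(1)}$ primes up to $x$.
We also show that two identities for primes proposed by Guy in 1986 fail by
$\gg\log x$ for at least $x^{1-\eps}$ primes up to $x$, and that shortest
expressions can require both summands to exceed a fixed power of their sum.
\end{abstract}

\maketitle

\section{Introduction}

Consider expressions formed from the constant $1$ by addition and
multiplication, and charge one unit for each occurrence of $1$. The
\emph{complexity} $\cpx n$ is the least cost of an expression with value $n$.
For example $\cpx{12}=7$, attained by $(1+1)(1+1)(1+1+1)$, while $\cpx{11}=8$.
The subject goes back to Mahler and Popken \cite{MP}, and many of its problems
to Guy \cite{Guy}. With $c_0=3/\log 3=2.7307\ldots$, the standard bounds give
\begin{equation}\label{bounds}
c_0\log n\le\cpx n\le 3\log_2 n\le 5\log n\qquad(n\ge2).
\end{equation}
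We set $\cpx0=0$, and $\cpx n=\infty$ for $n<0$.

Two kinds of general results are available. The first concerns numbers whose
\emph{defect} $\delta(n)=\cpx n-c_0\log n$ is bounded. Building on work with
Zelinsky \cite{AZ}, Altman \cite{Alt} described these numbers by finitely many
polynomials and deduced that the defects are well-ordered. Altman and Arias de
Reyna \cite{AA} went on to compute complexities exactly in families such as
$a3^k+1$. Each such family has only $(\log x)^{O(1)}$ members up to $x$. The
second kind covers most integers, but only approximately. Here the best result
is due to Konyagin and Oganesyan \cite{KO}: $\cpx n\le3.237\log n$ for all large
$n$, and $\cpx n\ge2.785\log n$ for almost all $n$.

We prove exact identities on sets of size $x^{1-\eps}$, and use them to
determine which patterns $\cpx n$ can form on consecutive integers.

\subsection{Main Result}

\begin{defn}
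Let $I$ be a finite interval of integers. A \emph{pattern} is a function
$\Phi:I\to\Z$. It is \emph{admissible} if $\Phi(j)-\Phi(i)\le\cpx{j-i}$ for all
$i<j$ in $I$. A positive integer $n$ \emph{realizes} $\Phi$ if $n+i\ge1$ for all
$i\in I$ and $\cpx{n+i}-\Phi(i)$ is constant on $I$.
\end{defn}

A realized pattern is admissible, since $n+j=(n+i)+(j-i)$. Our main result is a
strong converse.

\begin{thm}\label{main}
A pattern is realized by some integer if and only if it is admissible. Every
admissible pattern is realized by $x^{1-o(1)}$ primes up to $x$.
\end{thm}

For example, there are arbitrarily long runs of consecutive integers of equal
complexity. More generally, any finite sequence of nonpositive integers occurs
as successive values of $\cpx{n+1}-\cpx n$. Knowing that $n$ is prime excludes
no pattern around $n$.

\subsection{Isolated Numbers}

The passage to primes rests on the fact that the sequence
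$\cpx0,\cpx1,\cpx2,\ldots$ contains many long, exact, shifted copies of its own
beginning.

\begin{thm}\label{copies}
For every $\eps>0$ there is $\eta>0$ such that, for all large $x$, at least
$x^{1-\eps}$ integers $X\le x$ satisfy
\[ \cpx{X+b}=\cpx X+\cpx b\qquad\text{for all }0\le b\le x^\eta. \]
\end{thm}

We take $X$ to be a multiple of a large prime $q$ of unusually small complexity.
We must show that a neighbor of $X$ has no comparably short expression, other
than one passing through $X$. Cutting such an expression in two writes the
neighbor as $Av+B$. Section~\ref{count} shows that there are few triples
$(A,B,v)$ of small total cost. Section~\ref{isol} shows that the numbers $Av+B$
cannot concentrate in one small residue class modulo most of our primes $q$.

It remains to realize each admissible pattern once. For this we use Altman's
description of numbers of bounded defect to analyze the identity
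\[ (t+1)\bigl(u(t+2)+r\bigr)+r=(t+2)\bigl(u(t+1)+r\bigr). \]
It provides two cheap numbers at any prescribed distance $r$. These allow us to
form the pointwise minimum of two patterns.

\subsection{Variant Results}

Guy \cite{Guy} asked whether every prime $p$ satisfies
\begin{equation}\label{guy}
\cpx p=1+\cpx{p-1},\qquad \cpx{2p}=\min\{2+\cpx p,\ 1+\cpx{2p-1}\}.
\end{equation}
He also asked whether one summand can always be taken to be $1$ when a shortest
expression must be a sum. Computer searches have produced counterexamples
\cite{AL,Ir}. The first identity holds for all primes below $353942783$, where
Fuller found that it fails \cite{OEIS}. We know of no earlier proof that either
identity fails infinitely often. In fact both fail by the largest order of
magnitude that \eqref{bounds} permits.

\begin{thm}\label{variant}
For every $\eps>0$ there is $\eta>0$ such that, for all large $x$, each of the
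following holds for at least $x^{1-\eps}$ primes $p\le x$:
\begin{enumerate}
\item $\cpx{p-b}\ge\cpx p+\eta\log x$ for every $1\le b\le x^\eta$;
\item $\min\{\cpx p,\cpx{2p-1}\}\ge\cpx{2p}+\eta\log x$.
\end{enumerate}
\end{thm}

Arias de Reyna and van de Lune \cite{AL} asked how large $\cpx{n-1}-\cpx n$ can
be. Altman's well-ordering theorem implies that it is unbounded, on taking
$n=3^k$. Part (1) shows that its maximum over $n\le x$ has order $\log x$.

\subsection{Computational Consequences and Questions}

Algorithms for $\cpx n$ depend on bounding the smaller summand in a shortest
expression $n=a+b$ by a power of $n$; see \cite{AL,He,Ir}. For the primes in
Theorem~\ref{variant}(1), every shortest expression is a sum of two numbers
exceeding $x^\eta$. So these bounds can be improved only in the exponent.

Our method loses a factor $x^{o(1)}$, so it does not show that an admissible
pattern has positive density. We do not classify patterns involving $\cpx{an}$
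for several multipliers $a$. The method says nothing about whether
$\cpx{2^k}=2k$.

\section{Counting numbers and forms}\label{count}

Regard an expression as a binary tree. Replacing one subexpression by a variable
$T$ leaves its \emph{context}. The context computes a \emph{form} $f=AT+B$, with
\emph{slope} $A\ge1$ and constant $B\ge0$. Let $\cpx f$ be the least number of
ones in a context computing $f$. Then
\[ \cpx{f(v)}\le\cpx f+\cpx v,\qquad\cpx{f(vT)}\le\cpx f+\cpx v,\qquad
\cpx B\le\cpx f, \]
the last by setting $T=0$. We write $\tau$ for the divisor function and use
$\tau(n)=n^{o(1)}$ freely. Let $N(k)$ be the number of positive integers of
complexity at most $k$.

\begin{prop}\label{growth}
There is a constant $c$ such that $N(k)=e^{k/c+o(k)}$. It satisfies
$c_0<c\le5/(2\log2)<3.607$.
\end{prop}

\begin{proof}
Put $\gamma=\limsup k^{-1}\log N(k)$. Fix $J$, and take a large $k$ with
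$N(k)\ge e^{(\gamma-1/J)k}$. All numbers of complexity at most $k$ are at most
$y=\lfloor e^{k/c_0}\rfloor$. Any $y$ consecutive positive integers have on
average at most $2+\log y$ divisors up to $y$. So for each $m$ we can choose
$m'\in(m,m+y]$ with at most that many. Note that $\cpx{m'}\le\cpx m+2k$.

Consider the map $(m,s_1,\ldots,s_J)\mapsto s_1\cdots s_Jm'$, where
$\cpx m\le l$ and $\cpx{s_i}\le k$. Each value has $e^{o(k)}$ divisors up to $y$,
uniformly in $l$. Hence it has at most $ye^{o(k)}\le e^k$ preimages. Therefore
\[ N(l+(J+2)k)\ge N(l)\,e^{(J\gamma-2)k}\qquad\text{for all }l. \]
Iterating gives $\liminf l^{-1}\log N(l)\ge(J\gamma-2)/(J+2)$. As $J$ is
arbitrary, the limit exists, and we put $c=1/\gamma$. Binary expansion gives cost
at most $5j/2$ to at least half of $[2^j,2^{j+1})$, so $c\le5/(2\log2)$.

The inequality $c>c_0$ is in essence the lower bound of \cite{KO}; we include a
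short proof. Choose $\theta$ with $\sum_{b\ge1}e^{-\theta\cpx b/20}\le1/36$. Put
$w(n)=e^{-\theta\delta(n)}n^{-1/2}$ and $H_x=\sum_{2\le n\le x}w(n)$. A shortest
expression for $n\ge2$ is a product of one or more sums $s=a+b$ with $b\le a$
and $\cpx s=\cpx a+\cpx b$, and then $w(n)=\prod w(s)$. For such a sum with
$s\ge4$,
\[ \delta(s)=\delta(a)+\cpx b-c_0\log(1+b/a)\ge\delta(a)+\cpx b/20, \]
because $c_0\log\frac43<0.95$ and $c_0\log2<1.9$. So the sums with $4\le s\le x$
have total weight at most $H_{x-1}/36$. If $H_{x-1}\le18$, it follows that
\[ H_x\le(1-2^{-1/2})^{-1}(1-3^{-1/2})^{-1}(1-H_{x-1}/36)^{-1}\le18. \]
Thus $\sum w(n)$ converges. Splitting according to whether
$\delta(n)\le\beta k$ gives
\[ N(k)\ll e^{\theta\beta k+k/(2c_0)}+e^{(1-\beta)k/c_0}. \]
For small $\beta>0$ this shows that $\gamma<1/c_0$.
\end{proof}

So almost all $n$ have $\cpx n\ge(c-o(1))\log n$. We need the matching upper
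bound, with a small exceptional set.

\begin{prop}\label{typical}
For each $t>c$ there is $\eta>0$ such that all but $O(x^{1-\eta})$ integers
$n\le x$ have $\cpx n\le t\log x$.
\end{prop}

\begin{proof}
Call $t$ \emph{good} if the conclusion holds for it; thus $5$ is good. It is
enough to show that if $t>c$ is good, then so is every $t'>t-(t-c)/(2c)$.

Let $k=\lfloor\frac12\log x\rfloor$. By Proposition~\ref{growth}, some dyadic
interval $[y,2y)$ contains a set $S$ of $x^{1/(2c)+o(1)}$ numbers of complexity
at most $k$. Here $y\le x^{1/5}$. Fix $0<\beta<1/10$ and put
$R=\lceil x^\beta y/|S|\rceil$, so that $x^\beta\le R\le y$. Let $\nu(n)$ count
the representations $n=sm+r$ with $s\in S$ and $0\le r<R$. The mean of this
periodic function is $\mu=R\sum_{s\in S}1/s\asymp x^\beta$.

Let $s,s'\in S$ have greatest common divisor $g$. The integers whose remainders
modulo $s$ and $s'$ are both less than $R$ have density at most $R(R+g)/(ss')$.
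Since $\sum_{s'\le2y}\gcd(s,s')\le2y\tau(s)$, we obtain
\[ \sum_{n\le x}(\nu(n)-\mu)^2\le\frac{xR}{y^2}\sum_{s,s'\in S}\gcd(s,s')+O(y^4)
\le x^{1+\beta+o(1)}. \]
So $\nu(n)\ge\mu/2$ for all but $x^{1-\beta+o(1)}$ integers $n\le x$.

Call a representation bad if $\cpx m>t\log(x/y)$ or $\cpx r>t\log R$. As $t$ is
good, the integers $n\le x$ have $O(\mu x^{1-\beta\eta})$ bad representations in
all. Hence only $O(x^{1-\beta\eta})$ of them have at least $\mu/2$ bad
representations. Every remaining $n$ satisfies
\[ \cpx n\le k+t\log(xR/y)=\Bigl(t-\frac{t-c}{2c}+t\beta+o(1)\Bigr)\log x. \]
Taking $\beta$ small finishes the proof.
\end{proof}

The next bound is the analogue of Proposition~\ref{growth} for forms. We prove it
by storing many forms in one integer.

\begin{prop}\label{forms}
Let $\F$ be a set of forms of complexity at most $k$, all of slope at least
$|\F|$. Then $|\F|\le e^{k/c+o(k)}$, uniformly in $\F$.
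\end{prop}

\begin{proof}
Put $F=|\F|$ and $z=e^k$. All coefficients of our forms are at most $z$, so
$F\le z$. Fix $J$. Let $M_0=\lceil z\rceil$ and $M_{j+1}=FM_j^2$ for $j<J$, so
that $\log M_j=O(k)$. By Proposition~\ref{typical} there are sets
$U_j\subseteq[M_j,2M_j)$ of size at least $M_j/2$ whose members have complexity
at most $c\log M_j+o(k)$. Define
\[ E_0=\{M_0\},\qquad E_{j+1}=\{f(um):f\in\F,\ u\in U_j,\ m\in E_j\}. \]
By induction, $E_j\subseteq[M_j,e^{O(k)}]$ and $|E_j|\le M_j/z$.

We count the coincidences $Aum+B=A'u'm'+B'$ among the values defining $E_{j+1}$.
Those with $B=B'$ number at most $F|E_j|M_je^{o(k)}$, by the divisor bound. Now
fix $m,m'$ and two forms with $B\ne B'$. A solution requires
$\gcd(Am,A'm')\le z$. Then $u$ lies in one residue class to a modulus at least
$FM_j/z$, and it determines $u'$. This leaves at most $1+z/F\le2z/F$ solutions.
So the coincidences with $B\ne B'$ number at most
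$2zF|E_j|^2\le2F|E_j|M_j$.

The Cauchy--Schwarz inequality now gives $|E_{j+1}|\ge F|E_j|M_je^{-o(k)}$. With
$\Sigma=\sum_{j<J}\log M_j$, we have $\log|E_J|\ge J\log F+\Sigma-o(k)$. On the
other hand, the members of $E_J$ have complexity at most $(J+6)k+c\Sigma+o(k)$.
By Proposition~\ref{growth}, $J\log F\le(J+6)k/c+o(k)$. Since $J$ is arbitrary,
the result follows.
\end{proof}

\begin{cor}\label{rect}
Fix $0<\kappa<c$. Let $\F$ be a set of forms of complexity at most $k_1$, and $V$
a set of positive integers of complexity at most $k_2$, where
$k_1+k_2\le\kappa\log x$. Suppose $Av\ge x/12$ for all $AT+B\in\F$ and $v\in V$.
Then $|\F||V|\le x^{\kappa/c+o(1)}$.
\end{cor}

\begin{proof}
By the divisor bound, at least $|\F||V|x^{-o(1)}$ of the forms $f(vT)$ are
distinct. By Proposition~\ref{forms}, any set of at most $x/12$ of them has size
at most $x^{\kappa/c+o(1)}$. As $\kappa<c$, the same bound holds for the whole
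set.
\end{proof}

\section{Facts from prime number theory}\label{primes}

We use three standard results. Write $L=\log x$.

First, by the theorem of Barban, Linnik and Chudakov \cite{BLC}, the interval
$(y,2y]$ contains $\asymp y/(3^j\log y)$ primes $q\equiv1\pmod{3^j}$, uniformly
for large $y\ge3^{3j}$.

Second, let
\[ S(r)=\frac1{\varphi(r)}\sum_{\chi\bmod r\text{ primitive}}\ \max_{t\le3x}
|\psi(t,\chi)-1_{r=1}\,t|. \]
The proof of the Bombieri--Vinogradov theorem in \cite[Chapter 28]{Dav} gives
\begin{equation}\label{BV}
\sum_{r\le x^{1/3}}S(r)\ll\frac x{L^{10}},\qquad
\sum_{R<r\le x^{1/3}}S(r)\ll\Bigl(\frac xR+x^{5/6}\Bigr)L^5\quad(R\ge1).
\end{equation}

Third, we use the linear sieve \cite[Chapter 11]{FI}. Let $\mathcal P$ be a set
of odd primes up to $w$. Suppose a finite sequence of integers has
$\Xi/\varphi(d)+r_d$ terms divisible by $d$, for each squarefree $d$ composed of
primes in $\mathcal P$. If $D\ge w^3$ is large, then at least
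$c'\,\Xi/\log w-\sum_{d\le D}|r_d|$ terms have no prime factor in $\mathcal P$.
Here $c'>0$ is absolute.

For this section and the next, fix $0<\eps<10^{-4}$ and let $x\to\infty$. Implied
constants may depend on $\eps$. Put
\[ y=x^{1/5},\qquad z=x^{16\eps},\qquad\sigma=(c-c_0)\eps/4>0. \]
Choose $j$ with $x^\eps\le3^j<3x^\eps$. Let $Q$ be the set of primes
$q\in(y,2y]$ such that
\[ q\equiv1\pmod{3^j}\qquad\text{and}\qquad\cpx q\le c\log y-3\sigma L. \]
Write $q=3^jm+1$ and apply Proposition~\ref{typical} to $m$ with $t=c+\sigma$.
Since $\cpx{3^j}\le c\log3^j-4\sigma L$, the second condition fails for only a
negligible proportion of the primes satisfying the first. Hence
$|Q|\asymp yx^{-\eps}/L$.

Let $\X$ be the set of integers in $(x,2x]$ that have a prime factor in $Q$ and no
prime factor up to $2z$.

\begin{prop}\label{sieve}
Uniformly for even $b$ with $2\le b\le z$, there are $\gg x^{1-\eps}/L^3$ numbers
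$X\in\X$ with $X+b$ prime.
\end{prop}

\begin{proof}
Take one term $p-b$ for each pair $(q,p)$ with $q\in Q$, $p$ prime,
$x<p-b\le2x$ and $q\mid p-b$. No prime factor of $b$ divides a term. We sift by
the other primes up to $2z$, with $D=x^{1/20}$ and
\[ \Xi=\bigl(\operatorname{li}(2x+b)-\operatorname{li}(x+b)\bigr)
\sum_{q\in Q}\frac1{q-1}\asymp\frac{x^{1-\eps}}{L^2}. \]
Expand the condition $p\equiv b\pmod{qd}$ in characters, and use partial
summation. The conductor of a character modulo $qd$ is $e$ or $qe$ with
$e\mid d$, and $\sum_{d\le D,\ e\mid d}1/\varphi(d)\ll L/\varphi(e)$. Therefore
\[ \sum_{d\le D}|r_d|\ll\frac{L|Q|}y\sum_{r\le D}S(r)+L\sum_{y<r\le2yD}S(r)
+yDx^{1/2}\ll\frac{x^{1-\eps}}{L^{9}}, \]
by \eqref{BV}. So $\gg x^{1-\eps}/L^3$ terms survive. Each integer occurs as a
term at most five times.
\end{proof}

\section{Isolated numbers}\label{isol}

\begin{defn}\label{defisol}
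Let $W\ge2$. An integer $X>1$ is \emph{$W$-isolated} if it has no prime factor up
to $W$ and the following holds for all integers $1\le a\le W$ and $|b|\le W$.
Every expression for $aX+b$ of cost at most $\cpx X+20\log W$ has, for some
$d\mid a$, a subexpression of value $dX$ whose context computes $(a/d)T+b$.
\end{defn}

\begin{lem}\label{conseq}
If $X$ is $W$-isolated and $1\le a,b\le W$, then:
\begin{enumerate}
\item $\cpx{X+b}=\cpx X+\cpx b$;
\item $\cpx{2X+b}\ge\cpx{2X}-2+\cpx b$;
\item $\cpx{aX-b}>\cpx X+20\log W$;
\item if $b$ is odd, $\cpx{(X+b)/2}>\cpx X+20\log W-2$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $2+\cpx b\le20\log W$, the definition applies to shortest expressions for
$X+b$ and $2X+b$. A context with constant $b$ costs at least $\cpx b$, and
$\cpx X\ge\cpx{2X}-2$. This gives (1) and (2). Part (3) holds because no context
has a negative constant. For (4), multiply a shortest expression for $(X+b)/2$ by
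$1+1$. In the result, any subexpression of value $X$ has a context of even slope.
So the cost exceeds $\cpx X+20\log W$.
\end{proof}

\begin{thm}\label{isolthm}
There is $0<\eta<\eps$ such that all but $O(x^{1-\eps-\eta})$ members of $\X$ are
$x^\eta$-isolated.
\end{thm}

\begin{proof}
Let $W=x^\eta$, where $0<\eta\le\sigma/20$. First discard the numbers $X=qm$ with
$q\in Q$ and $\cpx m>(c+\sigma)\log(2x/y)$. By Proposition~\ref{typical} there
are $O(x^{1-\eps-\eta})$ of them, if $\eta$ is small enough. The remaining $X$
have $\cpx X\le(c-2\sigma)L$.

For each remaining $X$ that is not $W$-isolated, fix $a$, $b$ and an expression
for $n=aX+b$ violating Definition~\ref{defisol}. Its cost is at most
$(c-\sigma)L$, and $x/2\le n\le3Wx$.

\emph{Step 1: cutting the expression.} Walk down from the root, always moving to
a child of largest value. Stop at the first node whose context $f=AT+B$ has
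$\max(A,B)>z$. Such a node exists, since $A+B=n$ at a leaf. Let $v$ be its value.
Its parent has value at least $(n-z)/z\ge x/(3z)$. According to the operation at
the parent, we have one of two types:
\begin{align*}
\text{product type:}&\quad A>z,\quad B\le z,\quad v\ge(x/(3z))^{1/2};\\
\text{sum type:}&\quad A\le z,\quad B>z,\quad v\ge x/(6z).
\end{align*}
In both types $x/6\le Av\le3Wx$.

We claim that $B\ne b$. We have $b\ne0$, since for $b=0$ the whole expression
meets the requirement of Definition~\ref{defisol}. Suppose $B=b>0$, and consider
the node just below the last addition on our walk. Its context is $A'T+b$ with
$A'\le b\le W$, and its value is $aX/A'$. As $X$ has no prime factor up to $W$,
we have $A'\mid a$. This contradicts the choice of expression.

It follows that $e=\gcd(A,B-b)$ is at most $2z$. It divides $Av+B-b=aX$, so
$e\mid a$.

\emph{Step 2: sorting into classes.} Classify the numbers $X$ by $a$, $b$, $e$,
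the type, the costs $k_1$ of the context and $k_2$ of the subexpression, and the
power of two $v_0$ with $v_0/2<v\le v_0$. There are at most $x^{3\eta+o(1)}$
classes. Since $4\eta<\sigma/c$, it suffices to show that each class has at most
\begin{equation}\label{goal}
x^{1-\eps-\sigma/c+o(1)}
\end{equation}
members. Note that $\sigma/c<\eps$, so $x^{1-2\eps}$ is within this bound.

Fix a class, and let $\F$ and $V$ be the sets of forms $f$ and values $v$ that
occur in it. Every slope satisfies $x/6\le Av_0\le6Wx$. Corollary~\ref{rect}
gives
\begin{equation}\label{FV}
|\F||V|\le x^{1-\sigma/c+o(1)}\le x.
\end{equation}
In the product type we also have
\begin{equation}\label{prod}
v_0\ll Wx/z,\qquad|\F|v_0\ll Wzx.
\end{equation}
In the sum type, $c_0\log(Bv)\le k_1+k_2\le cL$, so $|\F|v_0\le2zx^{c/c_0}$.
Moreover $k_2\le cL-c_0\log z$ and $|V|\le N(k_2)$. As $c/c_0<1.321$, we obtain
\begin{equation}\label{sum}
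v_0\ll Wx,\qquad|\F|v_0\le x^{4/3},\qquad|V|\le xz^{-3/4}.
\end{equation}

\emph{Step 3: removing a few primes.} For $q\in Q$ and $v\in\Z$, let $F_q(v)$ be
the number of $f\in\F$ with $f(v)\equiv b\pmod q$. Since $q\nmid e$, each $f$ is
counted in at most one residue class of $v$.

We argue as in Gallagher's larger sieve \cite{Gal}. If distinct forms $AT+B$ and
$A'T+B'$ are counted at the same $v$, then $q$ divides $A(B'-b)-A'(B-b)$. This
integer is nonzero, because the distinct vectors $(A,B-b)$ and $(A',B'-b)$ have
the same greatest common divisor and positive first coordinates. Its absolute
value is at most $x^3$, so it has at most $15$ prime factors in $Q$. Hence
\[ \sum_{q\in Q}\ \sum_{v\bmod q}F_q(v)^2\le|Q||\F|+15|\F|^2. \]
Put $G^2=x^\eps(|\F|+|\F|^2/|Q|)$, and let $Q'$ consist of the $q\in Q$ whose
inner sum is at most $G^2$. Then $|Q\setminus Q'|\le15|Q|x^{-\eps}$. The primes
in $Q\setminus Q'$ have $O(x^{1-2\eps})$ multiples up to $2x$, which we may
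ignore.

Each other member $X$ of the class is divisible by some $q\in Q'$, and it is
determined by its pair $(f,v)$. So the number of such members is at most
$\sum_{v\in V}\nu(v)$, where $\nu=\sum_{q\in Q'}F_q$.

\emph{Step 4: moments.} The periodic function $\nu$ has mean
$\mu\le|\F||Q|/y$. By the Chinese remainder theorem the $F_q$ are independent.
They take values in $[0,G]$, and their variances sum to at most
$|Q|G^2/y\le G^2$. So $(\nu-\mu)^2$ has mean at most $G^2$, and $(\nu-\mu)^4$ has
mean at most $4G^4$.

Let $h=2$ in the product type and $h=4$ in the sum type. By Step 1,
$(2y)^h\le v_0$. Thus $(\nu-\mu)^h$ is a sum of functions of period at most $v_0$.
The weight $\omega(t)=(\sin(\pi t/2)/(\pi t/2))^2$ is $\gg1$ on $[0,1]$, has
integral $2$, and has Fourier transform supported in $[-\frac12,\frac12]$. By
Poisson summation, if $g$ has period at most $v_0$, then
$\sum_{v\in\Z}\omega(v/v_0)g(v)$ equals $2v_0$ times the mean of $g$. Therefore
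$\sum_{1\le v\le v_0}|\nu(v)-\mu|^h\ll v_0G^h$, and H\"older's inequality gives
\[ \sum_{v\in V}\nu(v)\ll\mu|V|+G\,|V|^{1-1/h}v_0^{1/h}. \]
The first term is within \eqref{goal}, by \eqref{FV}. Using $|\F||V|\le x$, the
second is at most
\[ x^{\eps/2}\Bigl(x^{1/2}|V|^{1/2-1/h}v_0^{1/h}
+x^{1-1/h}(|\F|v_0)^{1/h}|Q|^{-1/2}\Bigr). \]
Apply \eqref{prod} if $h=2$ and \eqref{sum} if $h=4$. In either case this is
\[ \ll x^{\eps/2}\bigl(Wxz^{-3/16}+x^{13/12}|Q|^{-1/2}\bigr)\ll x^{1-2\eps}, \]
because $z^{3/16}=x^{3\eps}$ and $|Q|=x^{1/5-\eps+o(1)}$. This proves
\eqref{goal}.
\end{proof}

Combining this with Proposition~\ref{sieve} gives the following.

\begin{cor}\label{isolprime}
Uniformly for even $b$ with $2\le b\le x^\eta$, there are $\gg x^{1-\eps}/L^3$
numbers $X\in(x,2x]$ such that $X$ is $x^\eta$-isolated and $X+b$ is prime.
\end{cor}

Since $\eps$ can be arbitrarily small, this corollary and Lemma~\ref{conseq}(1)
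prove Theorem~\ref{copies}.

\section{Two products at a prescribed distance}\label{twins}

We now turn to numbers of bounded defect. Altman \cite[Theorem 4.15]{Alt} proved
that, for every $K$, finitely many augmented low-defect polynomials efficiently
represent all numbers of defect less than $K$. In terms of expressions this says
the following. There are finitely many expressions $\mathcal E$ in ones and
variables such that each variable occurs once, as a factor of a product, and each
addition has a summand free of variables. Every $n$ with $\delta(n)<K$ equals
$\mathcal E(3^{e_1},\ldots,3^{e_l})$ for one of them, where $e_i\ge0$ and
$\cpx n$ is the number of ones in $\mathcal E$ plus $3\sum e_i$.

Let $s(b)$ be the sum of the ternary digits of $b$.

\begin{lem}\label{digits}
If $A$ is a power of $3$, then $\cpx{AT+B}\ge c_0\log A+s(B)$.
\end{lem}

\begin{proof}
In a context computing this form, all multipliers along the path to $T$ are
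powers of $3$, and together they cost at least $c_0\log A$. If the summands along
the path are $b_1,b_2,\ldots$, then $B=\sum3^{j_i}b_i$, so $s(B)\le\sum s(b_i)$.
Finally $s(b)\le\cpx b$. This is clear for $b\le2$, and for $b\ge3$ we have
$s(b)\le2\log_3(b+1)\le3\log_3b$.
\end{proof}

\begin{prop}\label{twin}
For every positive integer $W$ there are integers $Z_1,\ldots,Z_W>W$ and $C$ such
that, for $1\le r\le W$,
\begin{align*}
\cpx{Z_r+i}&=C+\cpx r+\min\{\cpx i,\cpx{i-r}\}&&(0\le i\le W),\\
\cpx{Z_r+i}&>C+3W&&(-W\le i<0).
\end{align*}
\end{prop}

\begin{proof}
Choose a prime $u>3W$ such that, with $K=\delta(u)+3W+3$,
\begin{equation}\label{uchoice}
s(u+d)>K\quad\text{and}\quad s(2u+d)>K\qquad\text{for all }|d|\le3W.
\end{equation}
Most primes in $(Y/2,Y]$ will do, for large $Y$. Indeed $c-c_0<0.88$, so by
Proposition~\ref{typical} all but $O(Y^{1-\beta})$ integers there have defect at
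most $0.89\log Y$, for some $\beta>0$. Also $1/\log3>0.91$, so by Chernoff's
bound all but $O(Y^{1-\beta})$ integers up to $3Y$ have digit sum above
$0.9\log Y$.

Let $t=3^m$ with $m$ large, and put
\[ Z_r=(t+1)\bigl(u(t+2)+r\bigr),\qquad C=\cpx u+\cpx{t+1}+\cpx{t+2}. \]
As $Z_r+r=(t+2)(u(t+1)+r)$, the value claimed for $i\ge0$ is an upper bound. It is
at most $C+2W$. So we may fix $r$ and $i$, and suppose for a contradiction that
for infinitely many $m$ the number
\[ n=Z_r+i=ut^2+(3u+r)t+(2u+r+i) \]
satisfies
\begin{equation}\label{contra}
\cpx n\le C+3W\qquad\text{and}\qquad
\cpx n<C+\cpx r+\min\{\cpx i,\cpx{i-r}\}.
\end{equation}
Since $C\le\cpx u+6m+3$, we then have
\begin{equation}\label{budget}
\cpx n\le c_0\log(ut^2)+K.
\end{equation}

\emph{A fixed expression.} By \eqref{budget}, these $n$ have bounded defect. Pass
to a subsequence of $m$ on which one expression $\mathcal E$ from Altman's
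theorem is used, and each $e_i$ is constant or tends to infinity. Substitute for
the variables with constant exponent, deleting factors $3^0$. We now have a fixed
expression in which every addition has a summand free of variables. It becomes a
shortest expression for $n$ when its variables are replaced by powers of $3$
tending to infinity.

Consider the values of all monomials in the variables, together with $t$ and
$t^2$. On a further subsequence, the ratio of any two is constant or tends to $0$
or $\infty$. The value of a subexpression $P$ is then a sum of terms of distinct
orders of growth, each a power of $3$ times a fixed positive element of
$\Z[\frac13]$. These terms are unique, as one sees by comparing leading terms.
The bounded term, if any, is the constant term $P(0)$. No cancellation can occur.

\emph{The top of the expression.} Descend from the root for as long as one child
is free of variables. This gives $n=AP+B$, where $AT+B$ is a fixed context, and
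$P$ is a variable or a product of two nonconstant subexpressions. Both $u/A$ and
$(3u+r)/A$ lie in $\Z[\frac13]$. As $\gcd(u,r)=1$, the slope $A$ is a power of
$3$. By Lemma~\ref{digits},
\[ \cpx n\ge s(B)+c_0\log(AP)\ge s(B)+c_0\log(ut^2), \]
so $s(B)\le K$. By \eqref{uchoice}, $B\ne2u+r+i$. Thus $P(0)\ne0$, and
$P=P_1P_2$, where both factors are nonconstant and have nonzero constant terms.

The only orders in $P$ are $1$, $t$ and $t^2$. So each of $P_1$ and $P_2$ has
exactly the orders $1$ and $t$, and the quadratic polynomial $n-B$ in $t$ splits
over the rationals. By Gauss's lemma,
\[ n-B=(t+\rho)(ut+\rho'),\qquad\rho'=(3-\rho)u+r, \]
with $\rho$ and $\rho'$ positive integers. Hence $\rho$ is $1$, $2$ or $3$, and
correspondingly $B$ is $i$, $i-r$ or $2u+i-2r$. The last is excluded by
\eqref{uchoice}. So $\rho\in\{1,2\}$ and $B\in\{i,i-r\}$.

After relabeling, $P_1=\lambda(t+\rho)$ and $P_2=\lambda'(ut+\rho')$ with
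$A\lambda\lambda'=1$. Both linear polynomials are primitive, so $\lambda$ and
$\lambda'$ lie in $\Z[\frac13]$ and are powers of $3$. Since
$\lambda\rho=P_1(0)$ is an integer, $\lambda\ge1$. Thus $\lambda'=3^{-e}$ with
$e\ge0$, and $e=0$ forces $A=\lambda=1$.

\emph{The second factor.} Descend in the same way within $P_2$, obtaining
$P_2=g(P')$ for a fixed context $g$. Here $P'(0)=0$, for otherwise $P'$ would have
at least three orders. So $g(0)=3^{-e}\rho'$. The slope of $g$ divides $u$ in
$\Z[\frac13]$, so it is a power of $3$ or $u$ times a power of $3$.

Split this context as $g=A_1g_2+B_1$, taking the outer part $A_1T+B_1$ as long as
possible subject to $A_1$ being a power of $3$. Then either $g_2=T$, or the
outermost operation of $g_2$ is multiplication by $u3^j$ for some $j\ge0$. In both
cases $u\mid g_2(0)$. Hence $3^eB_1\equiv\rho'\pmod u$ and
$0\le3^eB_1\le\rho'$, so $3^eB_1\in\{r,u+r,2u+r\}$. By Lemma~\ref{digits},
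\[ \cpx n\ge s(B_1)+c_0\log\bigl(AP_1(P_2-B_1)\bigr)\ge s(B_1)+c_0\log(ut^2). \]
Now \eqref{uchoice} and \eqref{budget} force $3^eB_1=r$. It follows that
\[ 3^eA_1g_2(0)=(3-\rho)u. \]
The right side is not divisible by $3$. Therefore $e=0$, $A_1=1$, and the
outermost operation of $g_2$ is multiplication by $u$ itself.

So the expression for $n$ has five disjoint parts: the context $T+B$, an
expression for $t+\rho$, the context $T+r$, an expression for $u$, and an
expression for $t+3-\rho$. Its cost is at least $C+\cpx r+\cpx B$. This
contradicts \eqref{contra}.
\end{proof}

\section{Universality of patterns}

\begin{prop}\label{once}
Every admissible pattern is realized by an even integer.
\end{prop}

\begin{proof}
If $n$ realizes a pattern, then so does $X+n$ for any $W$-isolated $X$ with $W$
large, by Lemma~\ref{conseq}(1). Such $X$ exist by Corollary~\ref{isolprime}, and
they are odd and exceed $W$. So a realized pattern is realized by arbitrarily
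large integers of both parities. We may therefore ignore parity, and translate so
that the pattern $\Phi$ is defined on $\{1,\ldots,k\}$.

For $1\le l\le k$ put
\[ \Phi_l(i)=\min_{1\le j\le l}\bigl(\Phi(j)+\cpx{i-j}\bigr)
\qquad(1\le i\le k). \]
Admissibility says that $\Phi_k=\Phi$. We realize $\Phi_l$ by induction on $l$.
For $l=1$, apply Proposition~\ref{twin} with $W=k$ and take $Z_k-1$.

Let $l\ge2$, and suppose $\cpx{n_0+i}=C_0+\Phi_{l-1}(i)$ for $1\le i\le k$.
Complexity tends to infinity and rises by at most $1$ at each step. So we can
choose $r_1,r_2>n_0+k$ with
\[ \cpx{r_2}-\cpx{r_1}=C_0+\Phi(l). \]
Apply Proposition~\ref{twin} with $W=\max(r_1,r_2)$. Put $n_1=Z_{r_1}+n_0$,
$n_2=Z_{r_2}-l$ and $C_1=C+\cpx{r_1}+C_0$. Then
\begin{align*}
\cpx{n_1+i}&=C_1+\Phi_{l-1}(i)\le C+2W&&(1\le i\le k),\\
\cpx{n_2+i}&=C_1+\Phi(l)+\cpx{i-l}&&(l\le i\le k),\\
\cpx{n_2+i}&>C+3W&&(1\le i<l).
\end{align*}
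Hence $\min\{\cpx{n_1+i},\cpx{n_2+i}\}=C_1+\Phi_l(i)$ for $1\le i\le k$. The case
$i=1$ shows that $n_1\ne n_2$.

Apply Proposition~\ref{twin} again with $W=\max(n_1,n_2)+k$, obtaining numbers
$Z'_r$ and $C'$. Let $r=|n_1-n_2|$ and $n=Z'_r+\max(n_1,n_2)$. Then
\[ \cpx{n+i}=C'+\cpx r+\min\{\cpx{n_1+i},\cpx{n_2+i}\}\qquad(1\le i\le k), \]
so $n$ realizes $\Phi_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have seen that realized patterns are admissible. Given an admissible pattern,
let $b$ be an even integer realizing it. For any small $\eps>0$,
Corollary~\ref{isolprime} gives $\gg x^{1-\eps}/L^3$ primes $X+b\le3x$ with $X$
being $x^\eta$-isolated. For large $x$, each of them realizes the pattern, by
Lemma~\ref{conseq}(1).
\end{proof}

\section{Variants of the main theorem}

To get gaps of order $\log x$ we use isolated numbers at several scales.

\begin{proof}[Proof of Theorem~\ref{variant}]
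Let $\eps$ and $\eta$ be as in Corollary~\ref{isolprime}. Put $W_0=x^\eta$,
$W_1=W_0^{\eta/2}$ and $W_2=W_1^{\eta/2}$. For $j=1,2$, that corollary provides a
$W_j$-isolated number $X_j\in(W_{j-1}^{1/2},2W_{j-1}^{1/2}]$. For any even $b$
with $2\le b\le W_0$, it also provides $\gg x^{1-\eps}/L^3$ primes $p=X+b\le3x$
with $X$ being $W_0$-isolated. We now choose $b$ and apply Lemma~\ref{conseq}.

For (1), take $b=2X_1$. Then $\cpx p\le\cpx X+\cpx{X_1}+2$. For $1\le d\le W_1$,
\[ \cpx{p-d}=\cpx X+\cpx{2X_1-d}>\cpx X+\cpx{X_1}+20\log W_1
\ge\cpx p+20\log W_1-2. \]

For (2), choose $a\in\{1,3\}$ with $4\mid X_1+aX_2$, and take $b=(X_1+aX_2)/2$.
We have $\cpx{2b}=\cpx{X_1}+\cpx{aX_2}$, where $\cpx{aX_2}$ is at most both
$\cpx{X_2}+3$ and $5\log W_1$. Therefore
\begin{align*}
\cpx{2b-1}&=\cpx{X_1}+\cpx{aX_2-1}>\cpx{2b}+20\log W_2-3,\\
\cpx b&>\cpx{X_1}+20\log W_1-2\ge\cpx{2b}+15\log W_1-2.
\end{align*}
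These gaps pass to $p$ with a loss of at most $2$. Indeed
$\cpx{2p}\le\cpx{2X}+\cpx{2b}$, whereas
\[ \cpx{2p-1}\ge\cpx{2X}-2+\cpx{2b-1},\qquad
\cpx p=\cpx X+\cpx b\ge\cpx{2X}-2+\cpx b. \]

Both $W_1$ and $W_2$ are fixed positive powers of $x$. The theorem follows on
replacing $x$ by $x/3$ and adjusting $\eps$ and $\eta$.
\end{proof}

\end{document}
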